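\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lc}{\mathcal L}
\newcommand{\ff}{\mathcal F_\theta}
\newcommand{\hU}{\widehat U}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp large deviations by averaging in time]{Sharp large deviations for hyperbolic flows\\ by averaging in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petkov and Stoyanov gave an asymptotic formula for the Gibbs measure of the set where an ergodic integral of a hyperbolic flow lies in an exponentially small interval around $aT$. They deduced it from a two-parameter estimate for Ruelle operators by means of new Tauberian theorems. We deduce it from the same estimate, with an error term and for a larger range of intervals, by averaging over a short range of times and moving one contour. The estimate has to be stated as a hypothesis: we show by an example that the formula is false under the original assumptions alone.
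\end{abstract}

\maketitle

\section{Introduction}

Consider a $C^2$ Axiom A flow $\varphi_t$ on a compact Riemannian manifold, and a basic set $\Lambda$ on which it is weak mixing. We code $\Lambda$ by a Markov family of pseudo-rectangles $R_i=[U_i,S_i]$ with aperiodic transition matrix. Write $\tau$ for the return time to $R=\bigcup R_i$, and $\sigma$ for the expanding map of $U=\bigcup U_i$ obtained from the Poincar\'e map by collapsing stable leaves. We identify the flow with the suspension over $R$ and write $(x,u)$ for $\varphi_u(x)$. A function $G$ is \emph{constant on stable leaves} if, for $0\le u<\tau(x)$, the value $G(x,u)$ depends only on $u$ and on the projection of $x$ to $U$.

Let $F$ and $G$ be real H\"older functions, with $G$ not cohomologous to a constant. Denote by $m_F$ the equilibrium state of $F$ and by $\Pr$ the pressure, and put
$$G^T(w)=\int_0^TG(\varphi_tw)\,dt,\qquad \beta(\xi)=\Pr(F+\xi G)-\Pr(F).$$
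The function $\beta$ is real analytic and $\beta''>0$. For $a$ in the open interval $\Gamma_G=\beta'(\R)$, define $\xi(a)$ and the rate function $\gamma(a)$ by
$$\beta'(\xi(a))=a,\qquad \gamma(a)=\beta(\xi(a))-a\xi(a).$$

The main theorem of Petkov and Stoyanov \cite[Theorem 1.3]{PeS2} is the formula \eqref{eq:main} below. Their proof starts from a Dolgopyat type estimate for Ruelle operators with two complex parameters, quoted from \cite{PeS1}. In Section 2 we state a weak form of this estimate as condition (D). Our purpose is to give a short proof of the formula from (D).

\begin{thm}\label{thm:main}
Suppose that $G$ is constant on stable leaves and that {\rm (D)} holds. Let $J\subset\Gamma_G$ be a compact interval and let $\mu_0>0$ be admissible for $\xi(J)$. Fix $q\ge0$ and $0<\ep<\mu_0/4$, and set $\ep_n=e^{-\ep n}$. Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
m_F\{w:\ |G^T(w)-aT|<\ep_n\}\sim\frac{\sqrt2\,\ep_nC(a)}{\sqrt{\pi T\beta''(\xi(a))}}\,e^{\gamma(a)T},
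\end{equation}
uniformly for $a\in J$ and $T\ge n-q$. Here $C(a)=c(\xi(a))>0$ is given by \eqref{eq:c}.
\end{thm}

Admissible numbers are defined in Section 3, where we prove that they exist. The constant $\mu_0$ of \cite{PeS2} is admissible by its definition, so the range $\ep\le\mu_0/8$ of that paper is covered. Theorem \ref{thm:main} follows from a more precise statement.

\begin{thm}\label{thm:unif}
With the same hypotheses, for all large $T$, all $a\in J$ and all $\delta\in[e^{-\ep T},1]$,
\begin{equation}\label{eq:unif}
m_F\{|G^T-aT|<\delta\}=\frac{\sqrt2\,\delta\,C(a)}{\sqrt{\pi T\beta''(\xi(a))}}\,e^{\gamma(a)T}\bigl(1+O(\delta+T^{-1/2})\bigr).
\end{equation}
The implied constant does not depend on $a$, $\delta$ or $T$.
\end{thm}

The choice $\delta=e^{-\ep T}$ also gives \cite[Theorem 1.4]{PeS2}, without the factors $e^{\pm\ep}$ which separate its two bounds.

Theorem \ref{thm:main} falls short of the printed statement in one respect. In \cite{PeS2} the spectral estimate is not a hypothesis. It is regarded as a consequence of geometric \emph{Standing Assumptions} on the flow, and $G$ is only required to be positive, constant on stable leaves and flow independent (see Section 2). The estimate of \cite{PeS1} is incorrect in that generality, as its authors have since noted \cite{PeS3}. In fact the printed statement cannot be proved by any method.

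\begin{thm}\label{thm:counter}
There are a smooth Axiom A flow on a compact $3$-manifold, a weak mixing basic set satisfying the Standing Assumptions, and a smooth function $G>0$, constant on stable leaves and flow independent, with the following property. For every H\"older $F$ and $a=\int G\,dm_F$,
$$\limsup_{T\to\infty}\,T^3\,m_F\{G^T=aT\}=\infty .$$
In particular \eqref{eq:main} fails for every $\ep>0$, whatever the constant $C(a)$.
\end{thm}

For a fixed interval, sharp large deviations for these flows go back to Waddington \cite{W}. Dolgopyat and N\'andori \cite{DN} proved local central limit theorems for a wide class of suspensions, also for fixed intervals. Fernando and Hebbar \cite{FH} obtained large deviation expansions for continuous time processes under abstract spectral hypotheses.

The idea of our proof is the following. The Laplace transform in $t$ of $\int e^{zG^t}dm_F$ has a simple pole at $s=\beta(z)$. In \cite{PeS2} one first integrates in $z$, which turns the pole into a square root singularity. The measure at time $T$ is then recovered by a Tauberian theorem, which must be uniform in $n$ and must allow functions that are not monotone in $T$. We use instead the monotonicity of the measure in $\delta$. Since $t\mapsto G^t(w)$ is Lipschitz, a change of $\delta/T$ in $T$ has no more effect than multiplying $\delta$ by $1+O(1/T)$. So we may average smoothly over such changes. The inverse Laplace integral then converges absolutely. The price is a power of $T/\delta$, and it is paid by moving the contour to the left. This removes the Tauberian theorems, the derivative bounds which they require, and the analysis of the square root singularity. No result of \cite{PeS2} is used.

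The other ingredients are known. The representation in Section 3 and the description of the pole in Section 4 follow Pollicott \cite{Po} and Waddington \cite{W}, as do the corresponding sections of \cite{PeS2}. Moving a contour with the help of Dolgopyat's bounds is the method of \cite{D,PoS}. Inversion against test functions of both the time and the cocycle is familiar from orbit counting \cite{BL,An} and from mixing on abelian covers \cite{DNP}.

Section 2 contains the assumptions. Sections 3 and 4 treat the Laplace transform, and Section 5 proves Theorems \ref{thm:main} and \ref{thm:unif}. The Appendix, which is not needed for these proofs, contains the proof of Theorem \ref{thm:counter} and an example satisfying (D).

\section{Definitions and assumptions}

\subsection{Ruelle transfer operators}
We use the standard facts in \cite[Chapters 1--4 and 6]{PP}. Let $\hU$ be the set of points of $U$ whose orbits avoid the boundaries of the rectangles. Let $C^\alpha(\hU)$ be the space of functions which are $\alpha$-H\"older on each set $\hU\cap U_i\cap\sigma^{-1}U_j$, with norm $\|v\|_\alpha=\|v\|_\infty+|v|_\alpha$. The coding identifies $\hU$ with a subset of a one-sided subshift, of full measure for all Gibbs measures. It embeds $C^\alpha(\hU)$ in a symbolic H\"older space $\ff$. All spectra below refer to $\ff$. Set
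$$L_pv(y)=\sum_{\sigma x=y}e^{p(x)}v(x),\qquad g(x)=\int_0^{\tau(x)}G(x,u)\,du,$$
and write $\tau^m$, $g^m$ for the Birkhoff sums of $\tau$, $g$.

Subtracting a constant from $F$, we assume $\Pr(F)=0$. Then $\int_0^{\tau(x)}F(x,u)\,du$ is cohomologous to a H\"older function $f$ on $\hU$ with $L_f1=1$. Its equilibrium state $\mu$ satisfies $L_f^*\mu=\mu$. On functions constant on stable leaves, such as $G^t$ for $t\ge0$, we have
$$dm_F=\bar\tau^{-1}\,d\mu(x)\,du,\qquad \bar\tau=\int\tau\,d\mu .$$
The potential $p_\xi=f+\xi g-\beta(\xi)\tau$ has pressure zero for every real $\xi$. We fix $\alpha\in(0,1]$ for which $f$, $\tau$ and $G$ are $\alpha$-H\"older.

We need two theorems about real functions $p,p'\in\ff$ with $\Pr(p)=0$ \cite[Theorems 2.2 and 4.5]{PP}.

\begin{enumerate}
\item[(R1)] The number $1$ is a simple eigenvalue of $L_p$, and the rest of the spectrum lies in a smaller disc. The spectral projection is $v\mapsto h_p\int v\,d\nu_p$, where $h_p>0$ and $h_p\nu_p$ is the equilibrium state of $p$.
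\item[(R2)] The spectral radius of $L_{p+ip'}$ is less than $1$, unless $e^{ip'}=\zeta\,(k\circ\sigma)/k$ for a constant $\zeta$ and a function $k\in\ff$, both of modulus $1$.
\end{enumerate}

\subsection{The spectral assumption}
Throughout the paper we write
$$z=\xi+i\omega,\qquad b=\Im s,\qquad N=|b|+|\omega|,\qquad \lc_{s,z}=L_{f-s\tau+zg}.$$

\medskip\noindent
{\bf (D)} \emph{For every compact interval $I\subset\R$ there are $\mu_0,C>0$, $N_0\ge1$ and $\rho_0\in(0,1)$ such that
$$\|\lc_{s,z}^mv\|_\infty\le CN\rho_0^m\|v\|_\alpha,\qquad m\ge1,\ v\in C^\alpha(\hU),$$
whenever $\xi\in I$, $|\Re s-\beta(\xi)|<\mu_0$ and $N>N_0$.}
\medskip

\begin{rem}
Condition (D) asks no more than what the proof in \cite{PeS2} takes from \cite{PeS1}. The estimate quoted as Theorem 2.1 in \cite{PeS2}, applied to the potentials $p_\xi$, gives the inequality in (D) on each cone $|\omega|\le B|b|$, locally uniformly in $\xi$. Section 4 of \cite{PeS2} uses it both for $g$ and for $g-a\tau$, where $a>0$. The second use gives the cone $|\omega|\le B|b-a\omega|$. For $B=2/a$ the two cones cover the plane, and (D) follows by compactness of $I$. The quoted estimate cannot hold for all $g$ and $B$, as the case $g=\tau$, $\omega=b$ shows.
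\end{rem}

\subsection{The assumptions of Petkov and Stoyanov}
These enter only in Theorem \ref{thm:counter}. Following Lalley \cite{La}, call $G$ \emph{flow independent} if the skew product $(\zeta,w)\mapsto(e^{2\pi iH^t(w)}\zeta,\varphi_tw)$ on $\mathbb S^1\times\Lambda$ is topologically transitive for every $H=t_0+t_1G$ with $(t_0,t_1)\ne(0,0)$. The \emph{Standing Assumptions} \cite[Section 2.1]{PeS2} are (A) Lipschitz local holonomies, (B) local non-integrability, and (C) regular distortion along unstable manifolds. We recall what (B) and (C) require when we verify them in the Appendix.

\section{Representation of the function $Z(s,z)$}

Define
$$\Gamma_z(t)=\int e^{zG^t}\,dm_F,\qquad Z(s,z)=\int_0^\infty e^{-st}\,\Gamma_z(t)\,dt .$$
For $u\ge0$ let $E(x,u)=\exp(zG^u(x,0)-su)$, and put
$$B_\pm(x)=\int_0^{\tau(x)}E(x,u)^{\pm1}du,\qquad Z_0=\int\!\int_0^{\tau(x)}\!\!\int_u^{\tau(x)}\frac{E(x,v)}{E(x,u)}\,dv\,du\,d\mu(x).$$
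These are entire functions of $(s,z)$, and $B_\pm$ take values in $C^\alpha(\hU)$. The exponential is Lipschitz on vertical strips, so for bounded $\Re s$ and $\xi$ we have
\begin{equation}\label{eq:B}
|Z_0|+\|B_\pm\|_\infty\le C,\qquad \|B_\pm\|_\alpha\le C(1+|\omega|).
\end{equation}

\begin{lem}\label{lem:rep}
For $\Re s>\beta(\xi)$ the integral defining $Z$ converges absolutely, and
\begin{equation}\label{eq:rep}
\bar\tau\,Z(s,z)=Z_0+\sum_{m\ge1}\int B_+\,\lc_{s,z}^mB_-\,d\mu .
\end{equation}
\end{lem}

\begin{proof}
Since $e^{zG^t(x,u)-st}=E(x,u+t)/E(x,u)$, we have
$$\bar\tau\,Z(s,z)=\int\!\int_0^{\tau(x)}\!\!\int_u^\infty\frac{E(x,v)}{E(x,u)}\,dv\,du\,d\mu(x).$$
The range $v<\tau(x)$ gives $Z_0$. For $m\ge1$ the range $\tau^m(x)\le v<\tau^{m+1}(x)$ gives
$$\int B_-\,e^{zg^m-s\tau^m}\,(B_+\circ\sigma^m)\,d\mu=\int B_+\,\lc_{s,z}^mB_-\,d\mu .$$
Taking absolute values of the integrands replaces $s$ and $z$ by their real parts. The series then converges by (R1), because $\Pr(f-(\Re s)\tau+\xi g)<0$. This justifies the computation.
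\end{proof}

\begin{defn}
A number $\mu_0>0$ is \emph{admissible} for a compact interval $I$ if there are $C$ and $N_0$ such that, for each $z$ with $\xi\in I$, the function $Z(\cdot,z)$ continues holomorphically to the region $|\Re s-\beta(\xi)|<\mu_0$, $N>N_0$, and satisfies $|Z(s,z)|\le CN^2$ there.
\end{defn}

The constant $\mu_0$ in (D) is admissible. Indeed, by (D) and \eqref{eq:B}, the $m$th term of \eqref{eq:rep} is $O(N^2\rho_0^m)$ in this region.

The function called $Z(s,\omega,a)$ in \cite{PeS2} is our $Z(s+az,z)$ with $\xi=\xi(a)$. The constant $\mu_0$ of that paper is specified by the properties listed in its Proposition 4.2. These include the above continuation with the bound $O(N^\nu)$ for every $\nu>0$. Any such constant is therefore admissible.

\section{Meromorphic extension of $Z(s,z)$}

\begin{lem}\label{lem:aper}
If $\Re s=\beta(\xi)$ and $N>0$, then $\lc_{s,z}$ has spectral radius less than $1$.
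\end{lem}

\begin{proof}
Suppose not, and apply (R2) with $p=p_\xi$ and $p'=\omega g-b\tau$. For every integer $j\ge1$ we get, by (R1),
$$|L_{p+ijp'}^mv|=|L_p^m(k^{-j}v)|\longrightarrow h_p\Bigl|\int k^{-j}v\,d\nu_p\Bigr|\qquad(m\to\infty).$$
If $jN>N_0$, then (D) forces the integral to vanish for all $v\in C^\alpha(\hU)$. This is impossible, since these $v$ are dense in $L^1(\nu_p)$ and $|k|=1$.
\end{proof}

\begin{lem}\label{lem:pole}
The function $\beta$ extends holomorphically to a neighbourhood of $\R$. There is a function $c$, holomorphic near $\R$ and positive on $\R$, such that $Z(s,z)-c(z)/(s-\beta(z))$ extends holomorphically near each point $(\beta(\xi),\xi)$, $\xi\in\R$.
\end{lem}

\begin{proof}
Let $p=p_\xi$. By (R1) and analytic perturbation theory, for $(s,z)$ near $(\beta(\xi),\xi)$ the operator $\lc_{s,z}$ has a simple eigenvalue $\lambda(s,z)$ close to $1$, with projection $\Pi(s,z)$. Both are holomorphic, and the rest of the spectrum stays in a disc of radius less than $1$. By \eqref{eq:rep},
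$$\bar\tau\,Z(s,z)=\frac{\lambda}{1-\lambda}\int B_+\,\Pi B_-\,d\mu+\text{a holomorphic function}.$$
At $(\beta(\xi),\xi)$ we have $\lambda=1$ and $\partial_s\lambda=-\int\tau h_p\,d\nu_p\ne0$. Hence the equation $\lambda=1$ has a holomorphic solution $s=\beta(z)$, which extends $\beta$, and $(1-\lambda)/(s-\beta(z))$ is holomorphic and non-zero. So $Z(\cdot,z)$ has at most a simple pole at $\beta(z)$, with a residue $c(z)$ holomorphic in $z$. For real $z=\xi$,
\begin{equation}\label{eq:c}
c(\xi)=\frac{\int B_+h_p\,d\mu\,\int B_-\,d\nu_p}{\bar\tau\int\tau h_p\,d\nu_p}>0,
\end{equation}
where $B_\pm$ are evaluated at $(s,z)=(\beta(\xi),\xi)$.
\end{proof}

\begin{rem}
The residue \eqref{eq:c} is the one found in \cite[Section 4]{PeS2}, and $c(0)=1$. The closed formula for $C(a)$ in Section 6 of that paper has a different normalising factor, which would give $1/\bar\tau$ at $\xi=0$.
\end{rem}

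Fix a compact interval $I$. Since $\beta''>0$, Taylor's formula gives $r,\kappa>0$ such that $\beta$ and $c$ are holomorphic near $I+i[-r,r]$ and
\begin{equation}\label{eq:gauss}
\Re\beta(z)\le\beta(\xi)-\kappa\omega^2,\qquad \xi\in I,\ |\omega|\le r.
\end{equation}
We remove the pole by setting
$$Z_1(s,z)=Z(s,z)-\mathbf 1_{\{|\omega|\le r\}}\frac{c(z)}{s-\beta(z)} .$$
For $\Re s>\beta(\xi)$ this is the Laplace transform of $\Gamma_z(t)-\mathbf 1_{\{|\omega|\le r\}}c(z)e^{t\beta(z)}$.

\begin{prop}\label{prop:ext}
Let $\mu_0$ be admissible for $I$ and let $0<\mu_1<\mu_0$. There are $\kappa_1\in(0,\mu_1)$, $N_1$ and $C$ such that, for $\xi\in I$, the function $Z_1(\cdot,z)$ is holomorphic and bounded by $C(1+N)^2$ on
$$\Omega_z=\{s:-\kappa_1\le\Re s-\beta(\xi)\le\mu_1\}\cup\{s:|\Re s-\beta(\xi)|\le\mu_1,\ N\ge N_1\}.$$
\end{prop}

\begin{proof}
Choose $N_1>N_0$ so large that $|s-\beta(z)|\ge1$ when $|\omega|\le r$ and $N\ge N_1$. For $N\ge N_1$ the claim then follows from admissibility. Next consider the compact set
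$$\mathcal K=\{(s,z):\ \xi\in I,\ N\le N_1,\ 0\le\Re s-\beta(\xi)\le\mu_1\}.$$
Near the points $(\beta(\xi),\xi)$ the function $Z_1$ is holomorphic by Lemma \ref{lem:pole}. At any other point of $\mathcal K$ the spectral radius of $\lc_{s,z}$ is less than $1$, either by Lemma \ref{lem:aper} or because the real part of the potential has negative pressure. So the series \eqref{eq:rep} converges uniformly near that point. If $|\omega|\le r$, we also have $s\ne\beta(z)$ there, by \eqref{eq:gauss}. Thus $Z_1$ is bounded, and holomorphic in $s$, on a neighbourhood of $\mathcal K$. Compactness gives $\kappa_1$.
\end{proof}

\section{Asymptotic of $\rho(T,d)$}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
Apply Proposition \ref{prop:ext} with $I=\xi(J)$ and $4\ep<\mu_1<\mu_0$. From now on $\xi=\xi(a)$, and all constants are independent of $a$, $\delta$ and $T$.

\medskip\noindent
{\bf Step 1. Averaging.}
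Fix $0\le\psi\in C_0^\infty(-1,1)$ with $\int\psi=1$. Put $\ell=\delta/T$ and
$$\rho(T,d)=\iint m_F\{|G^{T+\ell u}-aT+\ell v|<d\}\,\psi(u)\psi(v)\,du\,dv .$$
For $|u|,|v|\le1$ we have $|G^{T+\ell u}+\ell v-G^T|\le A\ell$, where $A=1+\|G\|_\infty$. Hence
$$\rho(T,\delta-A\ell)\le m_F\{|G^T-aT|<\delta\}\le\rho(T,\delta+A\ell).$$
It is therefore enough to prove \eqref{eq:unif} with $\rho(T,d)$ on the left, for $d=\delta(1\pm A/T)$ and $T\ge2A$.

\medskip\noindent
{\bf Step 2. Inversion.}
Let $\Psi(z)=\int e^{zu}\psi(u)\,du$ and $S(z)=(\sinh z)/z$. Both are entire and equal to $1$ at the origin. On vertical strips $S$ is bounded and $|\Psi(z)|\le C(1+|\Im z|)^{-4}$. Fourier inversion gives
\begin{align*}
\int\mathbf 1_{\{|y+\ell v|<d\}}\psi(v)\,dv&=\frac d\pi\int_\R e^{zy}S(dz)\Psi(\ell z)\,d\omega,\\
\frac1\ell\,\psi\Bigl(\frac{t-T}\ell\Bigr)&=\frac1{2\pi i}\int_{\Re s=\beta(\xi)+\mu_1}e^{s(T-t)}\Psi(\ell s)\,ds .
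\end{align*}
The first identity, with $y=G^{T+\ell u}-aT$, yields
$$\rho(T,d)=\frac d\pi\int_\R e^{-azT}S(dz)\Psi(\ell z)\Bigl(\int\Gamma_z(T+\ell u)\psi(u)\,du\Bigr)d\omega .$$
Multiply the second identity by $\Gamma_z(t)-\mathbf 1_{\{|\omega|\le r\}}c(z)e^{t\beta(z)}$ and integrate over $t>0$. Fubini's theorem applies by Lemma \ref{lem:rep} and \eqref{eq:gauss}. Substituting the result, we obtain $\rho(T,d)=\frac d\pi(I_0+I_1)$, where
\begin{align*}
I_0&=\int_{-r}^re^{T(\beta(z)-az)}\,c(z)S(dz)\Psi(\ell z)\Psi(\ell\beta(z))\,d\omega,\\
I_1&=\frac1{2\pi i}\int_\R S(dz)\Psi(\ell z)\int_{\Re s=\beta(\xi)+\mu_1}e^{T(s-az)}\Psi(\ell s)Z_1(s,z)\,ds\,d\omega .
\end{align*}

\medskip\noindent
{\bf Step 3. The remainder.}
For each $\omega$, move the inner contour of $I_1$ to the left boundary of $\Omega_z$. Proposition \ref{prop:ext} and the decay of $\Psi$ allow this. Note that
$$|e^{T(s-az)}|=e^{\gamma(a)T}e^{T(\Re s-\beta(\xi))}.$$
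The part of the new contour with $N\le N_1$ has bounded length, occurs only for $|\omega|\le N_1$, and lies in $\Re s\le\beta(\xi)-\kappa_1$. The rest lies on $\Re s=\beta(\xi)-\mu_1$. Therefore
\begin{align*}
e^{-\gamma(a)T}|I_1|&\le Ce^{-\kappa_1T}+Ce^{-\mu_1T}\iint_{\R^2}\frac{(1+|b|+|\omega|)^2\,db\,d\omega}{(1+\ell|b|)^4(1+\ell|\omega|)^4}\\
&\le Ce^{-\kappa_1T}+C\ell^{-4}e^{-\mu_1T}.
\end{align*}
This is exponentially small, since $\ell^{-4}\le T^4e^{4\ep T}$ and $4\ep<\mu_1$.

\medskip\noindent
{\bf Step 4. The leading term.}
In $I_0$ the factor after the exponential equals $c(\xi)+O(|\omega|+\delta)$. As $\beta'(\xi)=a$, we have $\beta(z)-az=\gamma(a)-\frac12\beta''(\xi)\omega^2+O(|\omega|^3)$. Together with \eqref{eq:gauss}, which also implies $\kappa\le\beta''(\xi)/2$, this gives
$$e^{T(\beta(z)-az-\gamma(a))}=e^{-T\beta''(\xi)\omega^2/2}+O\bigl(T|\omega|^3e^{-\kappa T\omega^2}\bigr).$$
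Integrating over $|\omega|\le r$, we find
$$e^{-\gamma(a)T}I_0=c(\xi)\sqrt{\frac{2\pi}{T\beta''(\xi)}}+O\bigl(\delta T^{-1/2}+T^{-1}\bigr).$$
Since $d=\delta(1+O(1/T))$ and $c$ has a positive minimum on $I$, formula \eqref{eq:unif} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\ep<\ep'<\mu_0/4$. For large $n$ and $T\ge n-q$ we have $\ep_n\ge e^{-\ep(T+q)}\ge e^{-\ep'T}$. Theorem \ref{thm:unif}, with $\ep'$ in place of $\ep$ and $\delta=\ep_n$, gives \eqref{eq:main} with relative error $O(n^{-1/2})$.
\end{proof}

\appendix
\section{Two examples}

\subsection{Proof of Theorem \ref{thm:counter}}
We make the law of $G^T$ have large atoms. The construction uses a function with two rationally independent values, like the roof in Ruelle's slowly mixing flows \cite{Ru}.

\medskip\noindent
{\bf The flow.}
Take Smale's Axiom A horseshoe diffeomorphism $\Phi$ of the sphere, given in a small chart by
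$$\Phi(x,y)=\begin{cases}(3x,\ y/3)&\text{near }[0,\frac13]\times[0,1],\\ (3-3x,\ 1-y/3)&\text{near }[\frac23,1]\times[0,1].\end{cases}$$
Its horseshoe is $K\times K$, where $K$ is the middle third Cantor set. Suspend $\Phi$ under a smooth positive function $\tau_0$ equal to $1$ near the left strip and to $3x$ near the right strip. Let $\Lambda$ be the basic set over $K\times K$. The two halves of $K\times K$ form a Markov family, with $U=K$ and $\tau=\tau_0$.

Near $\Lambda$, the gluing map $(x,y,t)\mapsto(\Phi(x,y),t-\tau_0(x))$ preserves the form $dt-y\,dx$. So the local strong stable leaves are the lines on which $x$ and $t$ are constant, and the local strong unstable leaves are the lines on which $y$ is constant and $dt=y\,dx$. The holonomies are affine, which gives (A).

For nearby points $w=(x,y,t)$ and $w'=(x',y',t')$ of $\Lambda$, the local product is $[w,w']=(x,y',t)$. The temporal distance, that is, the time from $[w,w']$ to the unstable leaf of $w'$, is $\Delta(w,w')=t'-t+y'(x-x')$. Let $w,w'$ lie on one unstable leaf, and let $w_1,w_2$ be nearby points of one stable leaf, with ordinates $y_1,y_2$. Then
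$$|\Delta(w',[w,w_1])-\Delta(w',[w,w_2])|=|y_1-y_2|\,|x-x'|.$$
Condition (B) asks for $w_1,w_2$, arbitrarily close to a given point, for which the left side is at least a positive constant times $\operatorname{dist}(w,w')$. It holds because $K$ has no isolated points.

Let $D_T(w,\delta)$ be the diameter of the set of points of $\Lambda$ on the local unstable leaf of $w$ which stay $\delta$-close to its orbit up to time $T$. Condition (C) asks that, for small $\delta\le\delta'$, the ratio $D_T(w,\delta)/D_T(w,\delta')$ be bounded below, and tend to $0$ with $\delta$, uniformly in $w$ and $T$. Here $D_T(w,\delta)$ is comparable to $3^{-m}\delta$, where $m$ is the number of returns up to time $T$. So (C) holds.

\medskip\noindent
{\bf The function.}
Choose $0\le\phi\in C_0^\infty(0,\frac14)$ with $\int\phi=1$. For $0\le t<\tau_0(x)$, set $G=1+\phi(t)$ over the left strip and $G=1+\sqrt2\,\phi(t)$ over the right strip. This function is smooth, positive and constant on local stable leaves.

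Suppose that the skew product defined by $H=t_0+t_1G$ is not transitive. Then it is not ergodic for the product of Haar measure and $m_F$, which has full support. The Fourier expansion of a non-constant invariant function gives an integer $j\ne0$ and a measurable $k$ with $|k|=1$ and $k\circ\varphi_t=e^{2\pi ijH^t}k$. By Liv\v sic's regularity theorem \cite{Li}, such a $k$ agrees almost everywhere with a continuous solution. So the integral of $jH$ over every closed orbit is an integer.

The closed orbit through $x=3^n/(3^n+1)$ visits the right strip once and the left strip $n-1$ times. Its length is $l_n=n+2-3/(3^n+1)$. Hence
$$j(t_0+t_1)\,l_n+jt_1(n-1+\sqrt2)\in\Z,\qquad n\ge1 .$$
The second differences of $l_n$ tend to $0$ and are non-zero for large $n$, so $t_0+t_1=0$. Then $jt_1$ and $jt_1\sqrt2$ are both integers, so $t_0=t_1=0$. Thus $G$ is flow independent. The same second differences show that the $l_n$ lie in no discrete subgroup of $\R$, so the flow is weak mixing on $\Lambda$.

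\medskip\noindent
{\bf The atoms.}
Let $a=\int G\,dm_F>1$ and $\mathcal S=\{0<t<\frac14\}$. Since $\tau_0\ge1$ on $K$, we have $m_F(\mathcal S)\le\frac14$. If neither $w$ nor $\varphi_Tw$ lies in $\mathcal S$, then $G^T(w)=T+j_1+j_2\sqrt2$ with integers $j_1,j_2\ge0$. If also $G^T(w)=aT$ and $T>0$, then $T$ belongs to
$$\mathcal T=\Bigl\{\frac{j_1+j_2\sqrt2}{a-1}:\ j_1,j_2\in\Z_{\ge0}\Bigr\}\setminus\{0\}.$$
As $\sum_{T\in\mathcal T}T^{-3}<\infty$, it suffices to show that $\sum_{T\in\mathcal T}m_F\{G^T=aT\}=\infty$. We adapt the proof of Atkinson's recurrence theorem \cite{At}.

If the last series converges, then for some $T_1$ the set
$$V=\{w\notin\mathcal S:\ G^T(w)\ne aT\text{ for all }T\in\mathcal T\text{ with }T\ge T_1\}$$
has positive measure. Fix $w$ and let $X(t)=G^t(w)-at$. Two times at which $\varphi_tw\in V$ and $X$ takes the same value differ by an element of $\mathcal T$, hence by less than $T_1$. On each interval of time spent outside $\mathcal S$, the function $X$ is affine with slope $1-a$. A window of length $T_1$ meets at most $T_1+2$ of these intervals. So $X$ takes each value at most $T_1+2$ times on $\{t:\varphi_tw\in V\}$, and a change of variables gives
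$$(a-1)\operatorname{Leb}\{t\in[0,L]:\varphi_tw\in V\}\le2(T_1+2)\max_{[0,L]}|X| .$$
By the ergodic theorem, for almost every $w$ the left side is asymptotic to $(a-1)m_F(V)L$, while the right side is $o(L)$. This contradiction proves the first claim of the theorem. Finally, \eqref{eq:main} with $n=\lfloor T\rfloor$ would give $m_F\{G^T=aT\}=O(e^{-\ep T})$, so it fails. \qed

\subsection{An example satisfying (D)}
We use Stoyanov's one-parameter estimate \cite[Theorem 1.1]{St}. Under (A)--(C), for every real Lipschitz $p$ with $\Pr(p)=0$, it gives $C>0$ and $\rho_0<1$ such that
$$\|L_{p-s\tau}^mv\|_\infty\le C\rho_0^m|\Im s|\,\|v\|_{\rm Lip}$$
when $|\Re s|$ is small and $|\Im s|$ is large. Apply it to the flow above with $p=u\tau_0-P(u)$, where $P(u)=\Pr(u\tau_0)$. By continuity of $P$ and compactness, with new constants,
\begin{equation}\label{eq:one}
\|L_{\zeta\tau_0}^mv\|_\infty\le C\rho_0^me^{mP(\Re\zeta)}|\Im\zeta|\,\|v\|_{\rm Lip}
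\end{equation}
for $\Re\zeta$ in a compact set and $|\Im\zeta|$ large.

Now suspend $\Phi\times\Phi$ under $\tau=\tau_0(x)+\tau_0(x')$, so that $U=K\times K$. Let $F$ be the constant with $\Pr(F)=0$, and let $G=1+\tau_0(x')\phi(t)$. Up to conjugation by a positive Lipschitz function,
$$\lc_{s,z}=L_{\zeta_1\tau_0}\otimes L_{\zeta_2\tau_0},\qquad \zeta_1=F-s+z,\quad\zeta_2=F-s+2z .$$
For one index $j$ we have $N/5\le|\Im\zeta_j|\le2N$. Apply \eqref{eq:one} in that variable, with the other one frozen. Then apply the trivial bound $\|L_{\zeta\tau_0}^mv\|_\infty\le Ce^{mP(\Re\zeta)}\|v\|_\infty$ in the other variable. For $|\Re s-\beta(\xi)|<\mu_0$ we have
$$P(\Re\zeta_1)+P(\Re\zeta_2)=\Pr(f-(\Re s)\tau+\xi g)\le\mu_0\max\tau .$$
So (D) holds with $\alpha=1$ when $\mu_0$ is small, and Theorems \ref{thm:main} and \ref{thm:unif} apply to this flow.

\end{document}
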